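\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{hyp}{Hypothesis}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Op{\mathrm{Op}_h}
\newcommand\WF{\mathrm{WF}_h}
\newcommand\cN{\mathcal{N}}
\newcommand\cI{\mathcal{I}}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cL{\mathcal{L}}

\title{Semiclassical limits of distorted plane waves\\ without curvature or hyperbolicity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider distorted plane waves on manifolds with Euclidean or hyperbolic ends, assuming only a resolvent estimate with logarithmic loss. Their local mass is shown to be comparable to the classical sojourn time, truncated at $|\log h|$ and integrated over the incoming rays. They are therefore bounded in $L^2_{loc}$ if and only if the sojourn time is integrable. This happens for almost every direction, and the semiclassical measure is then unique. In nonpositive curvature, we double the range of Ingremeau's Lagrangian expansion and improve his rate of convergence. In dimension two, his boundedness theorem holds without its spectral assumption.
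\end{abstract}

\section{Introduction}

Let $(X,g)$ be a connected Riemannian manifold of dimension $d\geq2$ that is \emph{Euclidean near infinity}: the complement of some compact set is isometric to $\{|x|>R_0\}\subset\R^d$. Given $\xi\in\mathbb S^{d-1}$ and $h>0$, the equation
\[
(-h^2\Delta-1)E_h=0
\]
has exactly one solution that differs from $e^{ix\cdot\xi/h}$, near infinity, by an outgoing function. This is the \emph{distorted plane wave} $E_h(\cdot;\xi)$. When some geodesics are trapped, the wave may accumulate in a bounded region, and two questions arise as $h\to0$. Does $E_h$ stay bounded in $L^2_{loc}$? If so, is its limit the one predicted by geometrical optics?

Ingremeau \cite[Theorem 1.1 and Corollary 2.1]{I3} answered both questions positively under three assumptions:
\begin{enumerate}
\item[(i)] the sectional curvature is nonpositive;
\item[(ii)] the trapped set $K\subset S^*X$, which is the union of the bounded geodesics, is a hyperbolic set;
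\item[(iii)] the outgoing resolvent $R_+(z;h)=(-h^2\Delta-z)^{-1}$ continues without poles to a strip $\{|\Re z-1|\leq\varepsilon_0,\ \Im z\geq-C_0h\}$, and there is $\alpha$ such that $\|\chi R_+(z;h)\chi\|\leq C_\chi h^{-\alpha}$ in this strip for all $\chi\in C_c^\infty(X)$.
\end{enumerate}
In this paper we discard (i) and (ii), weaken (iii), and determine exactly for which directions the conclusion holds.

\subsubsection*{The spectral assumption}

\begin{hyp}\label{hyp}
For every compact subset of $X$ there is $C$ such that, for all small $h$ and all smooth $v$ supported in that subset,
\begin{equation}\label{eq:Q}
\|v\|_{L^2}\leq C\,\frac{|\log h|}{h}\,\|(-h^2\Delta-1)v\|_{L^2}.
\end{equation}
\end{hyp}

Since $v=R_+(1;h)(-h^2\Delta-1)v$, this follows from the bound $\|\chi R_+(1;h)\chi\|\leq C_\chi|\log h|/h$. That bound follows in turn from (iii), by \cite[Theorem 1]{I4}. It is known under the pressure condition \cite{NZ1,NZ2} and for normally hyperbolic trapping \cite{NZ3}.

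Fix a large compact set $X_0$ with convex boundary. For $y\in\xi^\perp$, let $T_\xi(y)\in[0,\infty]$ be the time spent in $X_0$ by the geodesic that arrives from infinity along the line $y+\R\xi$.

\begin{theorem}\label{th:intro}
Let $X$ be Euclidean near infinity and satisfy Hypothesis \ref{hyp}. Let $\chi\in C_c^\infty(X)$ equal one on $X_0$. Then, uniformly in $\xi$ and in small $h$,
\begin{equation}\label{eq:two}
1+\|\chi E_h(\cdot;\xi)\|_{L^2}^2\ \asymp\ 1+\int\min\big(T_\xi(y),|\log h|\big)\,dy .
\end{equation}
In particular, $E_h(\cdot;\xi)$ is bounded in $L^2_{loc}$ if and only if $T_\xi\in L^1$. This condition holds for almost every $\xi$, and it implies that $E_h(\cdot;\xi)$ has a unique semiclassical measure.
\end{theorem}

Under (i) and (ii), $T_\xi$ is integrable for every $\xi$, so this contains \cite[Theorem 1.1]{I3}. Without (i), exceptional directions do occur, even when $K$ is a single hyperbolic closed geodesic (Proposition \ref{prop:ex}). Hypothesis \ref{hyp} only concerns compactly supported functions, so it can also be imported from closed manifolds. This gives an unconditional form of Ingremeau's theorem.

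\begin{theorem}\label{th:uncond}
Let $X$ be Euclidean near infinity and satisfy (i) and (ii). Then, for every $\xi$, $E_h(\cdot;\xi)$ is bounded in $L^2_{loc}$ as $h\to0$ and has a unique semiclassical measure.
\end{theorem}

\subsubsection*{More general framework}

Theorem \ref{th:intro} also holds on manifolds that are hyperbolic near infinity, and so does Theorem \ref{th:uncond} when $d=2$. For hyperbolic ends in dimension $d\geq3$, we do not show that (i) and (ii) imply Hypothesis \ref{hyp}, and it remains an assumption there.

In both geometries we also sharpen the main result of \cite{I3}. Suppose that the curvature lies in $[-b_0,0]$. Theorem 2.1 of \cite{I3} writes $E_h$ as a sum of Lagrangian states with travel times at most $M|\log h|$, for $M<1/(2\sqrt{b_0})$. We reach every $M<1/\sqrt{b_0}$, and we do not need hyperbolicity. Under (i)--(iii), the exponent in the rate of convergence to the semiclassical measure improves from $|\cP(1)|/(4\sqrt{b_0})$ to $|\cP(1)|/\sqrt{b_0}$, where $\cP$ is the topological pressure. Both exponents are capped at one.

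\subsubsection*{Relation to other works}

Dyatlov and Guillarmou \cite{DG} introduced the limit measures $\mu_\xi$ used below. Assuming only that $K$ has measure zero, they proved convergence on average over the direction and the energy. Convergence for an individual direction, with no averaging, was obtained under a pressure condition by Guillarmou and Naud \cite{GN} in constant curvature, and by Ingremeau \cite{I1,I2} in variable curvature. These results, like those of \cite{I3}, use hyperbolicity and the transversality of the incoming wave front to the stable directions.

Our proof of Theorem \ref{th:intro} does not follow the wave fronts. As in \cite{DG}, it transports observables back to infinity, and Lemma \ref{lem:early} is a version of their argument. The remaining part of the observable is controlled by flux conservation and by \eqref{eq:Q}, applied with a cutoff that varies on the time scale $|\log h|$. Paying for a logarithmic loss by propagating for a logarithmic time is an idea of Burq, Guillarmou and Hassell \cite{BGH}. Improvements of resolvent bounds through commutator estimates are due to Datchev and Vasy \cite{DV}. For long-time WKB constructions of the kind used in Section \ref{sec:wkb}, see \cite{Sch,NZ1,I2}.

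In dimension two, resonance-free strips without a pressure condition were obtained by Bourgain and Dyatlov \cite{BD}, Vacossin \cite{Vac} and Tao \cite{Tao}, in various settings. We deduce the weaker estimate \eqref{eq:Q} from \cite{DJN} and \cite{CEG}, and claim no novelty for that step.

\subsubsection*{Structure of the paper}

Section \ref{sec:statements} contains the statements and the proofs of their direct consequences. Section \ref{sec:dyn} collects the geometric estimates. The two main theorems are proved in Sections \ref{sec:main} and \ref{sec:wkb}. The appendix lists the rules of symbolic calculus that we use.

\section{Assumptions and statement of the results}\label{sec:statements}

\subsection{Euclidean and hyperbolic ends}

A manifold is \emph{hyperbolic near infinity} if it is the interior of a compact manifold with boundary and if, near the boundary, its metric has curvature $-1$ and the form $(db^2+g_b)/b^2$. Here $b$ is a boundary defining function and $g_b$ is a smooth family of metrics on the boundary. A direction $\xi$ is then a boundary point. It has a neighborhood isometric to the region $\{|x|>R_0\}$ of the upper half-space $\{x_d>0\}$, with $\xi$ at infinity. As $\xi$ varies, we take these charts from finitely many smooth compact families.

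In the chart $\{|x|>R_0\}$ we set
\[
\begin{array}{llll}
\phi=x\cdot\xi,& y=x-(x\cdot\xi)\xi,&\nu=0&\text{(Euclidean case)},\\
\phi=-\log x_d,& y=(x_1,\dots,x_{d-1}),&\nu=(d-1)/2&\text{(hyperbolic case)}.
\end{array}
\]
Put $A_0=e^{-\nu\phi}$, so that $A_0^2\,d\mathrm{vol}=dy\,d\phi$. Let $\chi_0$ be a smooth function of $|x|$, supported in the chart and equal to one for $|x|\geq2R_0$. In both cases, define
\[
P=\tfrac12(-h^2\Delta-h^2\nu^2-1),\qquad E_h^0=\chi_0A_0e^{i\phi/h},\qquad E_h=E_h^0-(P-i0)^{-1}PE_h^0 .
\]
These are the complex conjugates of the functions in \cite[\S\S6--7]{DG}, up to normalization and, in the Euclidean case, the sign of $\xi$. Since $h^2\ll h/|\log h|$, we may replace $-h^2\Delta-1$ by $P$ in \eqref{eq:Q}. In the hyperbolic case, (iii) refers to $-h^2\Delta-h^2\nu^2$.

\subsection{Rays and sojourn times}

Let $\Phi^t$ be the unit speed geodesic flow on $S^*X$ and $V$ its generator. Choose a smooth proper function $r$ on $X$, equal near infinity to $|x|$ or $-\log b$ minus a large constant, and put $X_R=\{r\leq R\}$. We may assume that $|dr|=1$ on $\{r\geq0\}$ and that, along geodesics in $\{0\leq r\leq R\}$,
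\begin{equation}\label{eq:convex}
\ddot r\geq c_R(1-\dot r^2),\qquad c_R>0.
\end{equation}
Hence, for $R\geq0$, a geodesic lies in $X_R$ during an interval of time, and it spends a time at most $C_R$ in $X_R\setminus X_0$.

The \emph{ray} $s\mapsto\rho_y(s)\in S^*X$ is the geodesic that, for $s\ll0$, equals $(x,d\phi(x))$ at the point $x$ with coordinates $y$ and $\phi=s$. We take $X_0$ so large that
\begin{equation}\label{eq:G}
\text{every ray stays in }\{|x|>2R_0\}\text{ until it first meets }X_0 .
\end{equation}
In the hyperbolic case it suffices that $X_0$ contain $\{|y|\leq2R_0,\ x_d=3R_0\}$. A ray meeting $X_R$ has $|y|\leq C_R$, and it enters $X_R$ at a time $|s|\leq C_R$.

Let $T_\xi(y)$ be the time that $\rho_y$ spends in $X_0$, and set
\[
m_\xi(t)=\big|\{y:T_\xi(y)>t\}\big|\quad(t\geq0),\qquad \int a\,d\mu_\xi=\iint a(\rho_y(s))\,ds\,dy .
\]
By convention, $m_\xi(t)=1$ for $t<0$. The measure $\mu_\xi$ is locally finite if and only if $T_\xi\in L^1$. The map $(\xi,y,s)\mapsto\rho_y(s)$ is injective, and it pulls the Liouville measure back to a measure comparable to $d\xi\,dy\,ds$; see \cite[\S4.3]{DG}. Therefore
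\begin{equation}\label{eq:ae}
\iint T_\xi(y)\,dy\,d\xi\leq C\,\mathrm{Vol}(S^*X_0)<\infty .
\end{equation}

When $K$ is hyperbolic, let $\cP(1)$ be the topological pressure of minus the logarithm of the unstable Jacobian, for the unit speed flow. It is negative \cite{BR}. Under (i) and (ii), for every $\xi$ and every $\varepsilon>0$,
\begin{equation}\label{eq:escape}
m_\xi(t)\leq Ce^{(\cP(1)+\varepsilon)t}.
\end{equation}
This is the bound on the sum of the inverse Jacobians of the branches of the wave front given in \cite[Theorem 3.1 and \S4.4]{I3}. It is purely classical and does not involve (iii).

\subsection{Statement of the results}

Our first main result contains Theorem \ref{th:intro}.

\begin{theorem}\label{th:main}
Let $X$ be Euclidean or hyperbolic near infinity and satisfy Hypothesis \ref{hyp}.
\begin{enumerate}
\item The estimate \eqref{eq:two} holds, uniformly in $\xi$, for every $\chi\in C_c^\infty(X)$ equal to one on $X_0$.
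\item For every $a\in C_c^\infty(T^*X)$ there are $\epsilon,C>0$ such that, whenever $T_\xi\in L^1$ and $h$ is small,
\begin{equation}\label{eq:measure}
\Big|\langle\Op(a)E_h,E_h\rangle-\int a\,d\mu_\xi\Big|\leq C\int_{\{T_\xi>\epsilon|\log h|\}}T_\xi(y)\,dy+Ch^{1/4}.
\end{equation}
\end{enumerate}
Thus, if $T_\xi\in L^1$, which is true for almost every $\xi$, then $E_h$ is bounded in $L^2_{loc}$ and its only semiclassical measure is $\mu_\xi$. Otherwise $\|\chi E_h\|_{L^2}\to\infty$.
\end{theorem}

\begin{remark}
Some spectral assumption is needed. Take a rotation invariant metric on $\R^2$, Euclidean near infinity, with a stable closed geodesic. By symmetry and \eqref{eq:ae}, $T_\xi\in L^1$ for all $\xi$. On the other hand, there are compactly supported $O(h^\infty)$ quasimodes. Expanding them in distorted plane waves shows that $\|\chi E_h\|$, which does not depend on $\xi$ when $\chi$ is radial, is not polynomially bounded.
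\end{remark}

Now suppose that the curvature lies in $[-b_0,0]$ with $b_0>0$, and fix $\xi$. Let $\pi:\widetilde X\to X$ be the universal cover and $\Gamma$ its deck group. For large $L$, the half-space or horoball $\{\phi\leq-L\}$ of the chart lifts to a convex set $H\subset\widetilde X$. Extend $\phi$ from $H$ to $\widetilde X$ by $\phi=\mathrm{dist}(\cdot,H)-L$. Then $\phi$ is smooth and convex, and the integral curves of $Z=\nabla\phi$ are lifts of the rays, one for each $y$. Extend $A_0$ from $H$ by
\[
ZA_0+\tfrac12(\Delta\phi)A_0=0,
\]
so that $A_0^2\,d\mathrm{vol}=dy\,d\phi$ on all of $\widetilde X$. Put $\cL u=(2A_0)^{-1}(\Delta+\nu^2)(A_0u)$. Define $A_j=A_0u_j$, where $u_0=1$ and, for $j\geq1$,
\[
Zu_j=i\cL u_{j-1},\qquad u_j|_H=0 .
\]
Finally, fix $o\in\widetilde X$ and let $t_\gamma=\phi(\gamma o)$. This is the travel time of the branch indexed by $\gamma\in\Gamma$.

\begin{theorem}\label{th:wkb}
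Let $X$ be Euclidean or hyperbolic near infinity, with curvature in $[-b_0,0]$, and satisfy Hypothesis \ref{hyp}. Let $D\subset\widetilde X$ be compact, $J\geq1$ and $0<M<1/\sqrt{b_0}$. There is $C$ such that, for small $h$,
\begin{equation}\label{eq:exp}
\Big\|E_h\circ\pi-\sum_{t_\gamma\leq M|\log h|}\Big(e^{i\phi/h}\sum_{j<J}h^jA_j\Big)\circ\gamma\Big\|_{L^2(D)}
\leq C|\log h|^C\Big(m_\xi\big(M|\log h|-C\big)^{1/2}+h^J\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rate}
Assume in addition that $K$ is hyperbolic, and let $\varepsilon>0$. For large $J$, the right-hand side of \eqref{eq:exp} is $O(h^{M|\cP(1)|/2-\varepsilon})$. If (iii) also holds, then for all $a\in C_c^\infty(T^*X)$,
\begin{equation}\label{eq:rate}
\langle\Op(a)E_h,E_h\rangle=\int a\,d\mu_\xi+O\Big(h^{\min\left(1,\ |\cP(1)|/\sqrt{b_0}-\varepsilon\right)}\Big).
\end{equation}
\end{corollary}

On a convex co-compact hyperbolic manifold whose limit set has dimension $\delta$, the exponent in \eqref{eq:rate} is $\min(1,d-1-\delta-\varepsilon)$. In \cite[Theorem 2]{DG}, this exponent is obtained after averaging in both the direction and the energy.

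In dimension two, the spectral assumption can be verified.

\begin{proposition}\label{prop:surf}
Let $X$ be a surface, Euclidean or hyperbolic near infinity, with no conjugate points and with a hyperbolic trapped set. Then Hypothesis \ref{hyp} holds.
\end{proposition}

\begin{proof}
We use two theorems. By \cite[Theorem A]{CEG}, a compact manifold with no conjugate points and a hyperbolic trapped set, whose boundary components are strictly convex spheres, embeds isometrically in a closed manifold of the same dimension with Anosov geodesic flow. By \cite[Theorem 2]{DJN}, on a closed connected Anosov surface $\Sigma$,
\[
\|v\|\leq C\|\Op(a)v\|+Ch^{-1}|\log h|\,\|(-h^2\Delta-1)v\|
\]
for small $h$, whenever $a\in C_c^\infty(T^*\Sigma)$ does not vanish identically on $S^*\Sigma$.

Embed $X_R$ in such a surface, and take $a$ supported over $\Sigma\setminus X_R$. If $v$ is supported in $X_R$, then $\|\Op(a)v\|=O(h^\infty)\|v\|$, and \eqref{eq:Q} follows.
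\end{proof}

\begin{proof}[Proof that Theorem \ref{th:main} implies Theorem \ref{th:uncond}]
If $d=2$, combine Proposition \ref{prop:surf}, \eqref{eq:escape} and Theorem \ref{th:main}. This argument also covers hyperbolic ends.

If $d\geq3$, the trapped set is in fact empty. The Euclidean end is simply connected, so it lifts to $|\Gamma|$ disjoint ends of $\widetilde X$. Since $\widetilde X$ is diffeomorphic to $\R^d$, it has one end, and $\Gamma$ is trivial. So $X$ is nontrapping, $T_\xi$ is bounded, and \eqref{eq:Q} follows from the nontrapping resolvent estimate \cite{DZ}.
\end{proof}

The last result shows that the criterion of Theorem \ref{th:main} can fail, and that the largest growth allowed by \eqref{eq:two} is attained.

\begin{proposition}\label{prop:ex}
There is a surface, Euclidean near infinity and satisfying (ii) and (iii), with the following properties. Its only trapped geodesic is closed, the curvature is negative near this geodesic, and for some $\xi$ we have $\|\chi E_h(\cdot;\xi)\|^2\asymp|\log h|$ whenever $\chi=1$ on $X_0$.
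\end{proposition}

\begin{proof}
Let $f$ be smooth, even and convex, with $f(0)=1$, $f''(0)>0$, and $f'(u)=1$ for large $u$. Let $X$ be the quotient of $\R\times\mathbb S^1$ by $(u,\theta)\mapsto(-u,\theta+\pi)$, with the metric $g_0=du^2+f(u)^2d\theta^2$. It has one Euclidean end, in which $|x|=f(u)$. The function $f(u)^2$ is convex, with positive definite Hessian where $u\neq0$. So the only trapped geodesic is $\{u=0\}$, and it is hyperbolic. By Clairaut's relation, incoming lines tangent to the circle $|x|=1$ continue as geodesics that converge to it.

We now add a lens. Take $\xi=(1,0)$ and a segment $\sigma=[-\ell-1,-\ell]\times\{1\}$ far out in the end. The tangents to the unit circle that are close to the line $x_2=1$ foliate a neighborhood of $\sigma$. They are the gradient lines of a function $\phi_1=x_1+O((x_2-1)^2)$ with $|\nabla\phi_1|=1$. Let $\beta(x_1)$ go from $0$ to $1$ within $[-\ell-1,-\ell]$, and put
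\[
\phi_2=x_1+\beta(x_1)(\phi_1-x_1).
\]
Then $|\nabla\phi_2|^2-1$ vanishes to second order on $x_2=1$, and it vanishes identically unless $x_1\in[-\ell-1,-\ell]$. With $\zeta\in C_c^\infty(\R)$ equal to one near $0$, set
\[
g=\Big(1+\zeta\big((x_2-1)/\eta\big)\big(|\nabla\phi_2|^2-1\big)\Big)g_0 .
\]
We have $\|g-g_0\|_{C^1}=O(\eta)$. For small $\eta$, the convexity of $f(u)^2$ persists, so the trapped set is unchanged. The pressure condition holds for a single hyperbolic geodesic, and \cite{NZ1,NZ2} give (iii).

Near $\sigma$ we have $|d\phi_2|_g=1$, so the gradient lines of $\phi_2$ are geodesics. All rays with $y$ close to $1$ therefore leave the lens along tangents to the unit circle. Hence $T_\xi=\infty$ on an interval, and \eqref{eq:two} gives the result.
\end{proof}

\section{Facts from classical dynamics}\label{sec:dyn}

\subsection{Entry and exit times}\label{sec:tau}

Fix $R\geq3$. Let $\mathcal U\subset S^*X$ be the open set of covectors whose geodesic meets $\{r<R-1\}$. On $\mathcal U$, let
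\[
\tau_\pm(\rho)=\sup\{s:\Phi^{\pm s}\rho\in S^*X_R\}\in(-\infty,+\infty].
\]
Thus $\tau_-$ is the time elapsed since entering $X_R$, and $\tau_+$ is the time left before leaving it. On a ray contained in $\mathcal U$,
\begin{equation}\label{eq:tauT}
T_\xi\leq\tau_-+\tau_+\leq T_\xi+C_R .
\end{equation}

\begin{lemma}\label{lem:tau}
The functions $\tau_\pm$ are continuous. They are smooth where they are finite, and there $V\tau_\pm=\mp1$. There is $\Lambda$ such that $|\partial^\alpha\tau_\pm|\leq C_\alpha e^{\Lambda|\alpha||\tau_\pm|}$ on $\mathcal U\cap S^*X_{R+3}$, for all $|\alpha|\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:convex}, geodesics in $\mathcal U$ cross $\partial X_R$ with $|\dot r|$ bounded below. The implicit function theorem gives smoothness, with uniform bounds near the crossing. For the other points, use $\tau_+=s+\tau_+\circ\Phi^s$ with $s$ fixed and close to the exit time. Along trajectories that stay in a fixed compact set we have $|\partial^\alpha\Phi^s|\leq C_\alpha e^{\Lambda|\alpha||s|}$, as in \cite[Lemma 11.11]{Zw}, and the estimate follows. Continuity where $\tau_+=\infty$ follows from the continuity of the flow. The case of $\tau_-$ is symmetric.
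\end{proof}

\subsection{Wave fronts in nonpositive curvature}\label{sec:fronts}

Here the curvature lies in $[-b_0,0]$. All its covariant derivatives are bounded, since it is constant near infinity. Comparison for the Riccati equation gives
\begin{equation}\label{eq:hess}
0\leq\nabla^2\phi\leq\sqrt{b_0}\quad\text{on }\widetilde X .
\end{equation}
For a vector field $Y$ and a function $u$, commuting covariant derivatives gives
\begin{equation}\label{eq:comm}
\nabla^k(Yu)=\nabla_Y\nabla^ku+\sum_{l=1}^k\nabla^ku(\cdot,\dots,\nabla_\cdot Y,\dots,\cdot)+\sum_{1\leq j<k}Q_{kj}\nabla^ju .
\end{equation}
In the $l$-th term, $\nabla Y$ acts on the $l$-th slot. The coefficients $Q_{kj}$ are polynomials in $Y$, the curvature, and their derivatives.

\begin{lemma}\label{lem:poly}
For $k\geq1$ and $t\geq0$, the tensors $\nabla^k\phi$, $\nabla^k\log A_0$ and $\nabla^ku_j$ are bounded on $\{\phi\leq t\}$ by a power of $2+t$.

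Suppose that $u_j(t,x)$ solve
\begin{equation}\label{eq:transport}
(\partial_t+Z)u_j=i\cL u_{j-1},\qquad u_{-1}=0,
\end{equation}
with initial data that are supported in $H$ and have bounded derivatives. Then $u_j(t,\cdot)$ is supported in $\{\phi\leq t-L\}$, and each of its derivatives is bounded by a power of $2+t$.
\end{lemma}

\begin{proof}
On $H$, the derivatives of $\phi$ and $\log A_0$ are bounded, by homogeneity of the model. For $k\geq3$, apply $\nabla^k$ to $|\nabla\phi|^2=1$ and commute derivatives. This gives
\[
\nabla_Z\nabla^k\phi+\sum_{l=1}^k\nabla^k\phi(\cdot,\dots,\nabla_\cdot Z,\dots,\cdot)=Q_k,
\]
where $Q_k$ is a polynomial in $\nabla\phi,\dots,\nabla^{k-1}\phi$ and the derivatives of the curvature. Since $\nabla Z=\nabla^2\phi\geq0$, the sum has nonnegative scalar product with $\nabla^k\phi$. Hence $|\nabla^k\phi|$ grows along rays at a rate at most $|Q_k|$. Induction on $k$, starting from \eqref{eq:hess}, gives the bounds on $\phi$.

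Next, take $Y=Z$ in \eqref{eq:comm}. The same sign shows that, if $(\partial_t+Z)u=F$, then $|\nabla^ku|$ grows along characteristics at a rate at most $|\nabla^kF|+\sum_{j<k}|Q_{kj}||\nabla^ju|$. Apply this first to $Z\log A_0=-\frac12\Delta\phi$, which bounds the coefficients of $\cL$. Then apply it to the $u_j$, by induction on $j$ and $k$. Time derivatives are recovered from \eqref{eq:transport}.
\end{proof}

Let $D\subset\widetilde X$ be compact. The rays through $\Gamma D$ project to rays meeting $\pi D$, so they have $|y|\leq C$. Consequently $t_\gamma\geq-C$, and $\gamma o$ lies within distance $t_\gamma+C$ of a fixed point. So at most $Ce^{Ct}$ elements of $\Gamma$ have $t_\gamma\leq t$. Moreover,
\begin{equation}\label{eq:shell}
\sum_{k\leq t_\gamma\leq k+1}\ \sup_{\gamma D}A_0^2\leq C(2+|k|)^C\,m_\xi(k-C).
\end{equation}
Indeed, by the bound on $\nabla\log A_0$, each supremum is at most a power of $2+|k|$ times $\int_{\gamma D'}A_0^2$, where $D'$ is the unit neighborhood of $D$. The sets $\gamma D'$ have bounded overlap. They lie in $\{|\phi-k|\leq C\}$ and, for large $k$, on rays with $T_\xi>k-C$. Since $A_0^2\,d\mathrm{vol}=dy\,d\phi$, this proves \eqref{eq:shell}.

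\section{Proof of Theorem \ref{th:main}}\label{sec:main}

All estimates in this section are uniform in $\xi$.

\subsection{The incoming region}

Let $\cI\subset S^*X$ be the open set of covectors whose past trajectory avoids $X_0$. It contains $\{r>0,\ \dot r\leq0\}$. Every other covector flows backwards into $X_0$. Ellipticity and propagation of singularities \cite[Theorems E.33 and E.47]{DZ} therefore give, for smooth $w$ and $R\geq1$,
\begin{equation}\label{eq:prop}
\|w\|_{L^2(X_R)}\leq C\big(\|w\|_{L^2(X_1)}+\|Bw\|+h^{-1}\|Pw\|_{L^2(X_{R+1})}\big)+O(h^\infty)\|w\|_{L^2(X_{R+1})}.
\end{equation}
Here $B$ is a compactly microlocalized operator with $\WF(B)$ in the cone over $\cI$.

We use one result from \cite{DG}, namely property (A6) of \S4.2, verified there in \S\S6--7 with time reversed. It requires no resolvent bound. For some $R_*$, the family
\[
(E_h-E_h^0)\big/\big(1+\|E_h\|_{L^2(X_{R_*})}\big)
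\]
is $h$-tempered. Its wave front set lies in $S^*X$, and each point of that set is either trapped in the past or has a past trajectory meeting $\{(x,d\phi(x)):x\in\operatorname{supp}d\chi_0\}$.

By \eqref{eq:G}, no such point belongs to $\cI$. Apply \eqref{eq:prop} to $E_h$, first with $R\geq R_*$ in order to absorb the remainder. With $\cN=1+\|E_h\|_{L^2(X_1)}$, we obtain
\begin{equation}\label{eq:in}
\|E_h\|_{L^2(X_R)}\leq C_R\,\cN,\qquad \WF\big((E_h-E_h^0)/\cN\big)\subset S^*X\setminus\cI .
\end{equation}
Again by \eqref{eq:G}, the graph of $d\phi$ over $\operatorname{supp}\chi_0$ coincides inside $\cI$ with the union of the rays, and $\chi_0=1$ there.

\subsection{Observables reached in logarithmic time}

Fix a real function $a\in C_c^\infty(S^*X)$. Choose $R\geq3$ so that $a$ is supported over $X_{R-2}$, and define $\tau_\pm$ as in Section \ref{sec:tau}. Put
\[
t=\epsilon|\log h|,\qquad 0<\epsilon\leq1 .
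\]
Let $\psi$ be smooth and nondecreasing, zero on $(-\infty,3/2]$ and one on $[2,\infty)$. Write $\psi_s=\psi(\cdot/s)$. Let $G$ be smooth, vanishing on $(-\infty,-1]$, with $0\leq G'\leq1$, $G'=1$ on $[0,4t]$, and $G'=0$ on $[4t+1,\infty)$. We choose $G$ so that all derivatives of $G'$ are bounded independently of $t$.

The symbols below are built from $a$ and from such functions of $\tau_\pm$, which are constant for arguments larger than $8t$. We also integrate them along the flow for times at most $8t+2$. They are all supported over $X_{R+2}$, on geodesics that meet $X_{R-2}$, so they extend smoothly by zero outside $\mathcal U$. By Lemma \ref{lem:tau}, if $\epsilon$ is small enough, they belong to the class $\mathcal S$ of the appendix:
\[
|\partial^\alpha c|\leq C_\alpha|\log h|^Ch^{-|\alpha|/8}.
\]
Set $\omega(c)=\Re\langle\Op(c)E_h,E_h\rangle$. We write $\cE$ for any quantity that is $O(h^{1/3}\cN^2)$. The errors in the appendix are of this form, even after multiplication by a power of $|\log h|$.

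\begin{lemma}\label{lem:early}
If $c$ is one of these symbols and is supported in $\{0\leq\tau_-\leq8t,\ \tau_+\geq-1\}$, then $\omega(c)=\int c\,d\mu_\xi+\cE$.
\end{lemma}

\begin{proof}
Let $\theta$ be smooth, zero on $(-\infty,-2]$ and one on $[-1,\infty)$. Put
\[
q=\theta(\tau_-)\int_0^\infty c\circ\Phi^s\,ds,\qquad c_0=\theta'(\tau_-)\int_0^\infty c\circ\Phi^s\,ds .
\]
Then $Vq=c_0-c$, so \eqref{A1} gives $\omega(c)=\omega(c_0)+\cE$. The symbol $c_0$ is supported in $\{R\leq r\leq R+2,\ \dot r\leq0\}$, a fixed compact subset of $\cI$. By \eqref{eq:in}, we may replace $E_h$ by $E_h^0$ in $\omega(c_0)$. Stationary phase then gives
\[
\omega(c_0)=\int c_0(x,d\phi(x))\,\chi_0^2A_0^2\,d\mathrm{vol}+\cE=\int c_0\,d\mu_\xi+\cE .
\]
Finally, $c_0$ and $c$ have the same integral along each ray, because $\int\theta'=1$.
\end{proof}

\subsection{Observables reached later}

We now bound the mass of $E_h$ on $\{\tau_-\geq6t\}$. This set includes covectors that are trapped in the past.

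\begin{lemma}\label{lem:late}
We have $|\omega(a\,\psi_{4t}(\tau_-))|\leq Ct\,m_\xi(t)+\cE$.
\end{lemma}

\begin{proof}
\emph{Step 1: the part that is about to leave.} Put $e=\psi_t(\tau_-)G'(\tau_+)\geq0$. Then
\[
V\big(\psi_t(\tau_-)G(\tau_+)\big)=\psi_t'(\tau_-)G(\tau_+)-e .
\]
Lemma \ref{lem:early} applies to the first term on the right. By \eqref{eq:tauT}, that term vanishes on rays with $T_\xi\leq t$, once $t$ is large. Its integral along any ray is at most $\sup G\leq5t$. So \eqref{A1} gives
\begin{equation}\label{eq:e}
\omega(e)\leq5t\,m_\xi(t)+\cE .
\end{equation}

\emph{Step 2: the part that stays.} Put $b=\psi_{2t}(\tau_-)\psi_{2t}(\tau_+)$. Apply Hypothesis \ref{hyp} to the compactly supported function $\Op(b)E_h$. By \eqref{A3},
\begin{equation}\label{eq:b}
\omega(b^2)\leq C|\log h|^2\,\omega\big((Vb)^2\big)+\cE .
\end{equation}
We have
\[
Vb=\psi_{2t}'(\tau_-)\psi_{2t}(\tau_+)-\psi_{2t}(\tau_-)\psi_{2t}'(\tau_+),\qquad 0\leq\psi_{2t}'\leq C/t .
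\]
On the support of the second term, $\tau_-\geq3t$ and $3t\leq\tau_+\leq4t$, so that $e=1$. Hence
\[
(Vb)^2\leq\frac Ct\,\psi_{2t}'(\tau_-)\psi_{2t}(\tau_+)+\frac C{t^2}\,e .
\]
Lemma \ref{lem:early} gives $\omega(\psi_{2t}'(\tau_-)\psi_{2t}(\tau_+))\leq m_\xi(t)+\cE$. Together with \eqref{eq:e} and the positivity rule \eqref{A2}, this yields $\omega((Vb)^2)\leq Cm_\xi(t)/t+\cE$. Since $|\log h|=t/\epsilon$, we conclude from \eqref{eq:b} that
\begin{equation}\label{eq:b2}
\omega(b^2)\leq Ct\,m_\xi(t)+\cE .
\end{equation}

\emph{Step 3.} On the support of $a\,\psi_{4t}(\tau_-)$ we have $\tau_-\geq6t$ and $\tau_+\geq0$. If $\tau_+\leq4t$, then $e=1$. Otherwise $b=1$. Therefore
\[
\pm a\,\psi_{4t}(\tau_-)\leq\|a\|_\infty(e+b^2),
\]
and the lemma follows from \eqref{A2}, \eqref{eq:e} and \eqref{eq:b2}.
\end{proof}

\subsection{End of the proof}

Lemmas \ref{lem:early} and \ref{lem:late} give
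\begin{equation}\label{eq:key}
\Big|\omega(a)-\int a\,\big(1-\psi_{4t}(\tau_-)\big)\,d\mu_\xi\Big|\leq Ct\,m_\xi(t)+Ch^{1/3}\cN^2 .
\end{equation}
Let $I_h=\int\min(T_\xi,|\log h|)\,dy$. Then $t\,m_\xi(t)\leq I_h\leq C|\log h|$. By \eqref{eq:tauT}, the integral in \eqref{eq:key} is $O(1+I_h)$.

Take $a=\chi_1^2$, where $\chi_1\in C_c^\infty(X)$ is real and equal to one on $X_1$. By \eqref{A4} and \eqref{eq:key},
\[
\cN^2\leq C(1+I_h)+Ch^{1/3}\cN^2 .
\]
So $\cN^2\leq C(1+I_h)$ for small $h$. With \eqref{eq:in}, this is the upper bound in \eqref{eq:two}. It also shows that $\cE=O(h^{1/4})$.

For the lower bound, take $a=|\chi|^2$. A ray that meets $X_0$ enters it with $\tau_-\leq C_R$, and $\psi_{4t}(\tau_-)=0$ as long as $\tau_-\leq6t$. By \eqref{A4}, \eqref{A2} and Lemma \ref{lem:early},
\[
\|\chi E_h\|^2\geq\omega\big(a(1-\psi_{4t}(\tau_-))\big)+\cE\geq\int\min(T_\xi,t)\,dy+\cE\geq\epsilon I_h-Ch^{1/4}.
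\]
This proves the first assertion.

For the second, both $t\,m_\xi(t)$ and $\int|a|\psi_{4t}(\tau_-)\,d\mu_\xi$ are bounded by $C\int_{\{T_\xi>t\}}T_\xi\,dy$. So \eqref{eq:measure} follows from \eqref{eq:key} and \eqref{A4}, applied to the real and imaginary parts of the symbol. The last assertions follow from \eqref{eq:ae} and from monotone and dominated convergence. \qed

\section{Proof of Theorem \ref{th:wkb} and Corollary \ref{cor:rate}}\label{sec:wkb}

Call a family of functions \emph{tame} if each of its covariant derivatives is bounded by a power of $|\log h|$. By Lemma \ref{lem:poly}, the phases and amplitudes with $t_\gamma=O(|\log h|)$ are tame on $D$.

\subsection{Orthogonality of the branches}

The gradients of two branches may be as close as $h^{M\sqrt{b_0}}$. Ordinary non-stationary phase needs this to be larger than $h^{1/2}$, which is the origin of the restriction on $M$ in \cite{I3}. We avoid it by first making a change of variables that preserves the difference of the two phases.

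\begin{lemma}\label{lem:orth}
Let $M<1/\sqrt{b_0}$ and $M'>0$, and let $u$ be tame and supported in $D$. Uniformly over $\gamma\neq\gamma'$ with $t_\gamma\leq M|\log h|$ and $t_{\gamma'}\leq M'|\log h|$,
\[
\int e^{i(\phi\circ\gamma-\phi\circ\gamma')/h}\,u\,d\mathrm{vol}=O(h^\infty).
\]
\end{lemma}

\begin{proof}
Translate by $\gamma$. Then $u$ is supported in $\gamma D$, and the phase is $\Psi=\phi-\phi'$, where $\phi'$ is the composition of $\phi$ with a nontrivial element of $\Gamma$. Put
\[
Y=\tfrac12\nabla(\phi+\phi'),
\]
and let $F^s$ be the flow of $Y$. Both gradients have length one, so $Y\Psi=0$ and $Y\phi=Y\phi'=|Y|^2\geq0$. By \eqref{eq:hess}, $0\leq\nabla Y\leq\sqrt{b_0}$. Differentiating $\langle Y,\nabla\Psi\rangle=0$ gives
\begin{equation}\label{eq:mono}
Y|\nabla\Psi|^2=-2\langle\nabla_{\nabla\Psi}Y,\nabla\Psi\rangle\leq0 .
\end{equation}
Choose $s=t_\gamma+C\geq1$, with $C$ so large that the flow of $-Z$ at time $s$ carries $\gamma D$ into $\{\phi\leq-L-1\}$. The image lies in a compact set independent of $\gamma$, since $y$ and $\phi$ are bounded on it. Let $H_0\subset H$ be the closed unit neighborhood of that set.

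We first show that $|\nabla\Psi|\geq c_1>0$ on $H_0$, with $c_1$ independent of $\gamma,\gamma'$. Let $\mathcal V$ be the lift containing $H$ of $\{\phi<-2R_0\}$ in the Euclidean case, and of $\{|x|>2R_0\}$ in the hyperbolic case. The projection is injective on $\mathcal V$, so the translates of $\mathcal V$ under $\Gamma$ are disjoint. A geodesic issued from $H_0$ in a direction close enough to $-\nabla\phi$ stays in $\mathcal V$. The geodesic issued in the direction $-\nabla\phi'$ ends in another translate of $\mathcal V$. This gives $c_1$.

We claim that
\begin{equation}\label{eq:sep}
|\nabla\Psi|\geq\min(c_1,1/s)\quad\text{on }F^{-s}(\gamma D).
\end{equation}
Let $x\in\gamma D$, and suppose that $|\nabla\Psi|\leq1/s$ at $F^{-s}x$. By \eqref{eq:mono}, the same bound holds at $F^{-\sigma}x$ for $0\leq\sigma\leq s$. So $|Y-Z|\leq1/(2s)$ along this curve. The flow of $-Z$ does not increase distances, because $\phi$ is convex. Hence $F^{-s}x$ is within $1/2$ of the point reached from $x$ by that flow at time $s$. It therefore lies in $H_0$, and \eqref{eq:sep} follows.

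Now change variables by $F^s$. Since $\Psi\circ F^s=\Psi$, the integral equals $\int e^{i\Psi/h}u^{(s)}\,d\mathrm{vol}$, where
\[
\partial_\sigma u^{(\sigma)}=Yu^{(\sigma)}+(\operatorname{div}Y)u^{(\sigma)},\qquad u^{(0)}=u .
\]
Both $\phi$ and $\phi'$ are nonincreasing under the backward flow, so $Y$ and $\nabla\Psi$ are tame in the region concerned. By \eqref{eq:comm}, the bound $|\nabla Y|\leq\sqrt{b_0}$ and induction on $k$,
\[
|\nabla^ku^{(s)}|\leq C_k|\log h|^{C_k}e^{(k+d)\sqrt{b_0}\,s}.
\]
The support of $u^{(s)}$ has volume at most $\mathrm{vol}(D)$, since $\operatorname{div}Y\geq0$. Integrate by parts $k$ times using \eqref{eq:sep}. The integral is then at most
\[
C_k'|\log h|^{C_k'}\,h^{k-(k+d)M\sqrt{b_0}},
\]
and $M\sqrt{b_0}<1$.
\end{proof}

\subsection{Stability of outgoing solutions}

\begin{lemma}\label{lem:stab}
Assume Hypothesis \ref{hyp}. Let $w$ be a family of smooth functions, polynomially bounded in $L^2_{loc}$, with $\WF(w)$ disjoint from the cone over $\cI$. Then, for $R\geq3$,
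\[
\|w\|_{L^2(X_R)}\leq C|\log h|^2h^{-1}\|Pw\|_{L^2(X_{R+1})}+O(h^\infty).
\]
\end{lemma}

\begin{proof}
Fix $N$. Put $W=\|w\|_{L^2(X_R)}$ and $S=h^{-1}\|Pw\|_{L^2(X_{R+1})}+h^N$. Let $\chi$ be a function of $r$, equal to one on $X_1$ and supported in $X_2$. By \eqref{eq:prop} and \eqref{eq:Q},
\[
W\leq C(\|\chi w\|+S)\leq C|\log h|\big(S+h^{-1}\|[P,\chi]w\|\big).
\]
Let $q(r)=\int_r^\infty(\chi')^2$. On $S^*X$ we have
\[
(V\chi)^2+Vq=\chi'(r)^2(\dot r^2-\dot r),
\]
which is nonpositive outside a compact subset of $\cI$. We use the sharp G\aa rding inequality near $S^*X$, ellipticity away from it, and the assumption on $\WF(w)$. They give
\[
h^{-2}\|[P,\chi]w\|^2\leq h^{-1}|\langle[P,q]w,w\rangle|+C(hW^2+SW+S^2).
\]
Since $P$ is symmetric, the first term on the right is at most $CSW$. Thus
\[
W\leq C|\log h|\big(S+\sqrt{SW}+h^{1/2}W\big),
\]
and $W\leq C|\log h|^2S$ for small $h$.
\end{proof}

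\subsection{End of the proof of Theorem \ref{th:wkb}}

Let $\beta$ be smooth, one on $(-\infty,-L-1]$ and zero on $[-L,\infty)$. Solve \eqref{eq:transport} with $u_0(0,\cdot)=\beta(\phi)$ and $u_j(0,\cdot)=0$ for $j\geq1$. Since $\cL1=0$ on $H$, the function $u_j(t,x)$ equals the stationary solution $u_j(x)$ when $\phi(x)\leq t-L-1$. It vanishes when $\phi(x)\geq t-L$. For a large integer $J'\geq J$, put
\[
v(t)=e^{i\phi/h}A_0\sum_{j<J'}h^ju_j(t,\cdot).
\]
The identity $P(e^{i\phi/h}A_0u)=e^{i\phi/h}A_0(-ihZu-h^2\cL u)$ gives
\begin{equation}\label{eq:schr}
(ih\partial_t-P)v=h^{J'+1}e^{i\phi/h}A_0\,\cL u_{J'-1}.
\end{equation}
Let $\Pi v=\sum_\gamma v\circ\gamma$, viewed as a function on $X$. On a compact set, this sum has $O(e^{Ct})$ nonzero terms. Let $t$ tend to infinity with $t=O(|\log h|)$, and set $w=E_h-\Pi v(t)$. Given $N$ and $R$, we can choose $J'$ so large that
\begin{equation}\label{eq:Pw}
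Pw=-ih\,\Pi\partial_tv(t)+O_{L^2(X_{R+1})}(h^{N+2}).
\end{equation}

We check that Lemma \ref{lem:stab} applies to $w$. By Theorem \ref{th:main} and \eqref{eq:in}, $E_h$ is polynomially bounded and equals $E_h^0$ microlocally over $\cI$. Fix $(x_0,\eta_0)$ in the cone over $\cI$. The branches whose gradient at $x_0$ is at a fixed distance from $\eta_0$ contribute $O(h^\infty)$ microlocally near this point. This follows from \eqref{eq:hess} and non-stationary phase, as the branches are tame and polynomially many. Any other branch has its gradient at $x_0$ in $\cI$. By \eqref{eq:G}, there is at most one such branch: the incident wave itself, before it meets $X_0$. Along that part of the ray $\cL1=0$, so this branch equals $E_h^0$ near $x_0$. Thus $\Pi v(t)=E_h^0$ microlocally over $\cI$, as required.

Now take $t=M|\log h|+C_1$. We choose $C_1$ so that $u_j(t,\cdot)=u_j$ on $\gamma D$ whenever $t_\gamma\leq M|\log h|$. The function $\partial_tv(t)$ is supported in $\{-1\leq\phi-t+L\leq0\}$. Expand the squared norm of $\Pi\partial_tv(t)$ against a smooth cutoff. The off-diagonal terms are negligible by Lemma \ref{lem:orth}, used with a slightly larger $M$. The diagonal terms are bounded by \eqref{eq:shell}. Hence
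\[
\|\Pi\partial_tv(t)\|^2_{L^2(X_{R+1})}\leq C|\log h|^Cm_\xi(M|\log h|-C)+O(h^\infty).
\]
By \eqref{eq:Pw} and Lemma \ref{lem:stab}, with $N\geq J$ and $\pi D\subset X_R$, the norm $\|w\circ\pi\|_{L^2(D)}$ is bounded by the right-hand side of \eqref{eq:exp}.

Finally, on $D$ the function $\Pi v(t)$ differs from the sum in \eqref{eq:exp} by two groups of terms. The first consists of the branches with $0<t_\gamma-M|\log h|\leq C$. The second consists of the terms with $j\geq J$. By Lemma \ref{lem:orth} and \eqref{eq:shell}, their norms are at most $C|\log h|^C$ times $m_\xi(M|\log h|-C)^{1/2}$ and $h^J$ respectively, up to $O(h^\infty)$. \qed

\subsection{Proof of Corollary \ref{cor:rate}}

The first statement follows from \eqref{eq:escape}. For the second, we use the following consequence of (iii), established in the proof of \cite[Lemma 4.2]{I3}. Let $\chi\in C_c^\infty(X)$, and let $f$ be a cutoff to a small neighborhood of $0$. For every $N$ and all sufficiently large $M'$,
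\begin{equation}\label{eq:decay}
\|\chi e^{-itP/h}f(P)\chi\|=O(h^N)\quad\text{at }t=M'|\log h| .
\end{equation}
We first show that, for such $t$ and for large $J'$,
\begin{equation}\label{eq:full}
E_h=\Pi v(t)+O_{L^2(X_R)}(h^{N-1}).
\end{equation}

Let $\zeta(y)$ be a compactly supported cutoff, equal to one near all the rays that meet $X_{R+1}$. Define $\tilde v$ in the same way as $v$, but with initial amplitudes $\zeta\,\partial_tu_j(0,\cdot)$. The equations \eqref{eq:transport} are solved along rays, so $\Pi\tilde v(t)=\Pi\partial_tv(t)$ on $X_{R+1}$. The function $\tilde v(s)$ is supported in a ball of radius $s+C$, and the injectivity radius of $X$ is bounded below. Hence, by the analogue of \eqref{eq:schr},
\[
\|(ih\partial_s-P)\Pi\tilde v(s)\|_{L^2(X)}\leq Ch^{J'+1}e^{Cs}.
\]
For large $J'$, Duhamel's formula gives $\Pi\tilde v(t)=e^{-itP/h}\Pi\tilde v(0)+O(h^N)$. The initial state is compactly supported and microlocalized on $S^*X$. So \eqref{eq:decay} shows that $\Pi\partial_tv(t)=O_{L^2(X_{R+1})}(h^N)$. Now \eqref{eq:Pw} and Lemma \ref{lem:stab} give \eqref{eq:full}.

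By a partition of unity, we may assume that $\Op(a)$ is supported in a small ball, which we lift to the interior of $D$. Fix $M<1/\sqrt{b_0}$ and take $M'>M$. On $D$, write $\Pi v(t)=S+S'$, where $S$ contains the branches with $t_\gamma\leq M|\log h|$. By \eqref{eq:full} and Theorem \ref{th:wkb}, with $N$ and $J'$ large,
\[
\|S'\|_{L^2(D)}=O(h^{M|\cP(1)|/2-\varepsilon}).
\]
Modulo $O(h^\infty)$, the operator $\Op(a)$ and its adjoint map each branch to a function with the same phase and a tame amplitude. By Lemma \ref{lem:orth}, the cross terms between $S$ and $S'$ are therefore $O(h^\infty)$. So are the off-diagonal terms in $\langle\Op(a)S,S\rangle$. By stationary phase and Lemma \ref{lem:poly}, the diagonal term of index $\gamma$ is
\[
\int_Da\big(x,d(\phi\circ\gamma)(x)\big)\,A_0(\gamma x)^2\,d\mathrm{vol}+O\Big(h(2+|t_\gamma|)^C\sup_{\gamma D}A_0^2\Big).
\]
By \eqref{eq:shell} and \eqref{eq:escape}, the errors add up to $O(h)$. The main terms, summed over all of $\Gamma$, give $\int a\,d\mu_\xi$, and those with $t_\gamma>M|\log h|$ contribute $O(h^{M|\cP(1)|-\varepsilon})$. Altogether,
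\[
\langle\Op(a)E_h,E_h\rangle=\int a\,d\mu_\xi+O\big(h+h^{M|\cP(1)|-2\varepsilon}\big).
\]
Taking $M$ close to $1/\sqrt{b_0}$ proves \eqref{eq:rate}. \qed

\appendix
\section{Review of semiclassical analysis}

Let $\mathcal S$ be the class of real functions $c$ on $S^*X$, depending on $h$, that are supported in a fixed compact set and satisfy $|\partial^\alpha c|\leq C_\alpha|\log h|^Ch^{-|\alpha|/8}$. We extend $c$ to $T^*X$ as $\vartheta(|\eta|)c(x,\eta/|\eta|)$, where $\vartheta\geq0$ is a fixed cutoff equal to one near $1$. We let $\Op(c)$ be a compactly supported quantization of this extension.

Up to powers of $|\log h|$, these symbols belong to $S_\delta$ with $\delta=1/8$. The product formula, the commutator formula and the sharp G\aa rding inequality hold for this class; see \cite[Chapters 4 and 14]{Zw} and \cite[\S3]{DG}. The relative errors are at most $h^{1-3\delta}$ times a power of $|\log h|$, hence $O(h^{1/2})$.

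Suppose that $Pu=0$, and that $\|u\|_{L^2}\leq C\cN$ on a large compact set. Put $\omega(c)=\Re\langle\Op(c)u,u\rangle$. A symbol that vanishes on $S^*X$ is a multiple of the symbol $p=(|\eta|^2-1)/2$ of $P$, so it only contributes to the errors. Moreover, $H_p=V$ on $S^*X$. Consequently, the following relations hold up to $O(h^{1/2}\cN^2)$, provided that $c$, and $Vc$ where it appears, belong to $\mathcal S$:
\begin{gather}
\omega(Vc)=0,\label{A1}\\
\omega(c)\geq0\quad\text{if }c\geq0,\label{A2}\\
\|\Op(c)u\|^2=\omega(c^2),\qquad h^{-2}\|P\Op(c)u\|^2=\omega\big((Vc)^2\big).\label{A3}
\end{gather}
The first comes from $\langle[P,\Op(c)]u,u\rangle=0$, and the last from $P\Op(c)u=[P,\Op(c)]u$. With the same error, for a fixed real $a\in C_c^\infty(T^*X)$ and a fixed $\chi\in C_c^\infty(X)$,
\begin{equation}\label{A4}
\langle\Op(a)u,u\rangle=\omega(a|_{S^*X}),\qquad\|\chi u\|^2=\omega(|\chi|^2).
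\end{equation}

\end{document}
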